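# Optimal Skeleton Huffman Trees in $O(n^{1.35})$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosolobov and Merkurev construct an optimal skeleton tree for $n$ positive weights in $O(n^2\log n)$ time. We give a deterministic algorithm that runs in $O(n^{1.35})$ time. A variant without fast matrix multiplication runs in $n^{3/2}\log^{O(1)}n$ time.

## 1. Introduction

The *skeleton* of a code tree is obtained by shrinking every maximal perfect subtree to a leaf (Klein [4]). An *optimal skeleton tree* for positive weights $w_1,\dots,w_n$ is a skeleton with the fewest nodes among those of all optimal prefix-free codes.

**Previous results.** The *profile* of a code is $(q_1,q_2,\dots)$, where $q_j$ counts the codewords of length $j$. Let $\operatorname{pop}(q)$ be the number of ones in the binary representation of $q$. Klein, Serebro and Shapira [5] proved that if $\sum_j q_j2^{-j}=1$, then the smallest skeleton with this profile has $2\sum_j\operatorname{pop}(q_j)-1$ nodes. It has one leaf of depth $j-m$ for each set bit $m$ of $q_j$, so it can be built in near-linear time.

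The task is therefore to minimize $\sum_j\operatorname{pop}(q_j)$ over the profiles of optimal codes, of which there can be exponentially many. Kosolobov and Merkurev [6] did this in $O(n^2\log n)$ time, by dynamic programming over a table of quadratic size. To our knowledge, this is the best previous bound.

**New result.** We use a word RAM with $\Theta(\log n)$-bit words in which weights are added and compared in unit time. The notation $\tilde O$ hides factors polylogarithmic in $n$, and $\omega$ is the exponent of matrix multiplication.

**Theorem 1.** *Given $n$ positive weights, none occurring more than $\mu$ times, an optimal skeleton tree and a corresponding optimal code can be constructed deterministically in time $\tilde O(n\mu^{\gamma-1})$, for each of the following exponents:*

- (a) *$\gamma=1.3492$. In particular, the time is always $O(n^{1.35})$.*
- (b) *Any fixed $\gamma>(2\omega+1)/4$.*
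- (c) *$\gamma=3/2$, without fast matrix multiplication.*

Only (a) uses the matrix multiplication bounds of 2026. With the earlier bound $\omega<2.371339$ [1], part (b) gives $O(n^{1.436})$.

**Approach.** A level of a code tree is described by two numbers, which leads to quadratically many states. We regard bit $m$ of $q_j$ as lying on *diagonal* $j-m$, and postpone all bits beyond some diagonal. Postponing $t$ diagonals makes one of the two numbers a multiple of $2^t$. We store a state only when the other number is within about $2^t$ of an end of its range. This leaves $\tilde O(n)$ states (Section 4). The transitions between them are described by an automaton of polylogarithmic size (Section 5), which we evaluate by convolutions and matrix products (Section 6).

## 2. Algebraic tools

Suppose two sets of integer vectors of fixed dimension lie in translates of one product of arithmetic progressions with $V$ points. Their sumset can be computed in $\tilde O(V)$ time by Kronecker substitution and fast integer multiplication [9].

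Let $\mathrm{MM}(P,S,Q)$ be the arithmetic cost of multiplying a $P\times S$ matrix by an $S\times Q$ matrix. Let $\omega(a,b,c)$ be the exponent of $\mathrm{MM}(m^a,m^b,m^c)$ over $\mathbb Q$. Extending OpenAI's bound $\omega\le9/4$ [8], Uznański [10, Theorem 1.1] (see also [2]) obtained bounds that imply, for all $a,b,c>0$,

$$\omega(a,b,c)\le\frac{(ab+bc+ca)^2}{4abc}.\tag{1}$$

These exponents are approached by recursive use of a fixed rational bilinear algorithm. After denominators are cleared, the recursion lengthens integers by $O(\log n)$ bits. By Kronecker substitution, matrices of $0/1$ polynomials of degree $\tilde O(T)$ can thus be multiplied in time $\tilde O(T\cdot\mathrm{MM}(P,S,Q))$.

**Lemma 2.** *Let $S,T$ be positive integers. Let the sets $A_1,\dots,A_P$ lie in one integer interval of length $\tilde O(ST)$, and let $C_1,\dots,C_Q$ lie in another such interval. Let $Z$ be either an interval of length $\tilde O(T)$ or the set of multiples of $S$. Then all sets $(A_p+C_q)\cap Z$ can be computed in time $\tilde O(T\cdot\mathrm{MM}(P,S,Q))$.*

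*Proof.* If $Z$ is an interval, cut both input intervals into $\tilde O(S)$ pieces of length $T$, and encode each piece of each set as a polynomial. Pieces $s$ and $s'$ can contribute to $Z$ for only $\tilde O(1)$ values of $s+s'$. Each such value takes one polynomial matrix product with inner index $s$.

Otherwise, split the sets by residue modulo $S$ and encode the quotients as polynomials. One matrix product pairs each residue $s$ with $-s$. ∎

## 3. Optimal profiles as walks

This section recasts the layered structure found in [6]. Describing a tree by cumulative node counts follows the spirit of [7].

Let $n\ge2$ and $w_1\ge\dots\ge w_n$. Build one Huffman tree. By the sibling property [3], its node weights can be listed as $v_1\ge\dots\ge v_{2n-1}$ so that the internal nodes have weights $z_i=v_{2i}+v_{2i+1}$, for $1\le i<n$.

Call $(x,y)$ a *cut* if the multiset $\{z_1,\dots,z_x,w_1,\dots,w_y\}$ equals $\{v_1,\dots,v_{x+y}\}$. Its *position* is $x+y$ and its *weight* is $v_{x+y}$.

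Any nonnegative integers $q_1,\dots,q_\ell$ define

$$(x_0,y_0)=(1,0),\qquad y_j=y_{j-1}+q_j,\qquad x_j=2x_{j-1}+1-y_j.\tag{2}$$

Put $I_j=(x_j-y_j+1)/2$, so that $I_0=1$ and $I_j=2I_{j-1}-q_j$. In a full binary tree, $x_j$ and $y_j$ count the internal nodes and the leaves of depth at most $j$.

**Lemma 3.** *The sequence $q_1,\dots,q_\ell$ is the profile of an optimal code if and only if $(x_\ell,y_\ell)=(n-1,n)$ and every $(x_j,y_j)$ is a cut.*

*Proof.* The end condition says that $\sum q_j=n$ and $\sum q_j2^{-j}=1$. Thus it says that $q$ is the profile of a full tree with $n$ leaves, which is necessary for optimality. Assume that it holds.

Let $\Phi(x)=\sum_{i>x}z_i=\sum_{p>2x+1}v_p$ and $\Psi(y)=\sum_{i>y}w_i$. With $x_{-1}=0$,

$$\Phi(x_j)+\Psi(y_j)\ \ge\sum_{p>x_j+y_j}v_p=\Phi(x_{j-1}),$$

with equality exactly when $(x_j,y_j)$ is a cut. The best code with this profile has weighted length $\sum_{j=0}^{\ell}\Psi(y_j)$. By telescoping, this is at least $\Phi(0)$, with equality exactly when all pairs are cuts. Finally, $\Phi(0)$ is the weighted length of the Huffman code. ∎

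We build a directed graph whose vertices are called *columns*. A column $c$ has a weight, an integer rectangle $[e,f]\times[a,b]$ consisting of cuts, and a size $N_c$.

* Each distinct node weight $v$ has one *wide column*. Here $e$ and $f$ count the internal nodes of weight $>v$ and $\ge v$, respectively, and $a$ and $b$ count leaves in the same way. The size is the number of nodes of weight $v$.
* A cut at an odd position $p$ is a *pin* if $p\in\{1,2n-1\}$ or $v_{p-1}>v_{p+2}$. Each pin is a column of size 1 whose rectangle is that single point.

A pin of weight $v$ lies in the wide rectangle of $v$, at position $e+a+1$, $f+b-1$ or $f+b$. So there are at most five pins per weight and at most two per position. Hence $\sum_cN_c=O(n)$.

Order the columns by decreasing weight. Within one weight, put the wide column first and then the pins by increasing position. A column of weight $v$ with rectangle $[e,f]\times[a,b]$ has arcs

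* to every later pin whose position is $2x+1$ with $x\in[e,f]$;
* to the wide column of weight $v/2$, if at least two internal nodes have weight $v$.

The latter column exists because

$$z_x=z_{x+1}\iff v_{2x}=v_{2x+1}=v_{2x+2}=v_{2x+3}.\tag{3}$$

By (3), an arc to a pin requires $x\in\{e,f\}$. All out-degrees are therefore at most five, and the graph can be built in $O(n\log n)$ time.

A *walk* consists of a path $c_0,\dots,c_\ell$ from the pin $(1,0)$ and nonnegative integers $q_1,\dots,q_\ell$. Its *cost* is $\sum\operatorname{pop}(q_j)$. It is *valid* if every $(x_j,y_j)$ lies in the rectangle $[e_j,f_j]\times[a_j,b_j]$ of $c_j$.

**Lemma 4.**

(i) *Up to trailing zeros, the optimal profiles are exactly the sequences $q$ of valid walks to the pin $(n-1,n)$.*

(ii) *Let $c\to c'$ be an arc with $c$ wide, and let $x'+y'=2x+1$ for integers $x,x',y'$. If $x'\ge e'$ and $y'\ge a'$, then $x\ge e$. If $x'\le f'$ and $y'\le b'$, then $x\le f$.*

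*Proof.* (i) Valid walks to $(n-1,n)$ give optimal profiles by Lemma 3.

Conversely, the cuts of an optimal tree have strictly increasing odd positions. Assign to each cut its pin if it is one, and otherwise the wide column of its weight. The arcs into pins exist by definition. Suppose cut $j$ has weight $v$ and is not a pin. Then $z_x=z_{x+1}=2v$ for $x=x_{j-1}$. Cut $j-1$ separates these two nodes, so it has weight $2v$ and the arc exists.

(ii) It suffices to show $e'+a'\ge2e$ and $f'+b'\le2f+2$. This is immediate if $c'$ is a pin. Otherwise $c$ and $c'$ have weights $v$ and $v/2$. If $e>0$, then $z_e>v$, so $v_{2e}>v/2$. If $f<n-1$, then $z_{f+1}<v$, so $v_{2f+3}<v/2$. These give the two inequalities, which are trivial for $e=0$ and $f=n-1$, respectively. ∎

## 4. A dynamic program with near-linearly many states

Put $h=\lceil\log_2(n+1)\rceil$, $L=h+2$ and $W=2L+2$. An integer is *$t$-tight* for a column if it is within $W2^t$ of $a$ or of $b$.

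### 4.1 The table

Let $\pi$ be a walk of length $\ell$, and let $0\le D\le\ell$. Obtain $\pi_D^-$ by clearing all bits on diagonals greater than $D$, that is, the lowest $j-D$ bits of $q_j$ for each $j>D$. Obtain $\pi_D^+$ by setting all these bits.

Passing from $\pi_D^-$ to $\pi_D^+$ increases $y_j$ by $M(j-D)$ and decreases $x_j$ by $X(j-D)$. Here $M(s)=X(s)=0$ for $s\le0$, and for $s\ge1$,

$$M(s)=\sum_{r=1}^s(2^r-1)\le2(2^s-1),\qquad X(s)=\sum_{r=1}^s2^{s-r}M(r)\le s2^{s+1}.$$

Call $\pi$ *$D$-closed* if $\pi=\pi_D^-$ and, for all $j$,

$$a_j\le y_j\le b_j-M(j-D),\tag{Y}$$
$$e_j\le x_j\le f_j+X(j-D).\tag{X}$$

These conditions say that $\pi_D^-$ obeys all lower bounds of the rectangles and $\pi_D^+$ obeys all upper bounds. By (Y), every column after step $D$ is wide.

For $y$ that is $t$-tight for $c$, let $F(c,t,x,y)$ be the least cost of a walk that ends at $(x,y)$ in column $c$ and is $(\ell-t)$-closed, where $\ell\ge t$ is its length. By Lemma 4(i), the optimum we seek is the entry with $t=0$ at the pin $(n-1,n)$.

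**Lemma 5.** *A column $c$ has $\tilde O(N_c)$ finite entries, and they take $\tilde O(1)$ distinct values.*

*Proof.* A finite entry has $2^t-1\le M(t)\le b-a$, so $t\le h$ and $2^t\le N_c+1$. There are $\tilde O(2^t)$ choices of $y$. Also $2^t$ divides $I_\ell$, so (X) leaves $O(N_c/2^t+t+1)$ choices of $x$. This proves the first claim.

In a walk attaining an entry, the first $\ell-t$ steps form a cheapest valid walk to their endpoint. That endpoint is in one of at most six columns, those whose weight is $2^t$ times that of $c$. The remaining steps cost at most $th$. It thus suffices to show that, within any one column, the costs of cheapest valid walks to its points take $\tilde O(1)$ values.

This is trivial for a pin. Consider a wide column of weight $v$, fix a cheapest valid walk to each reachable point, and put $r=h+1$.

Suppose first that a pin occurs among the last $r+1$ columns of the walk. The last such pin has weight $2^sv$ with $s\le r$, so it is one of $O(r)$ pins. The walk costs between $0$ and $rh$ more than a cheapest valid walk to that pin. This gives $\tilde O(1)$ values.

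Otherwise the last $r+1$ columns are the wide columns of weights $2^rv,\dots,v$. Number them $0,\dots,r$. The endpoint $(x,y)$ determines $x_{r-1}=(x+y-1)/2$. Let $P(x,y)$ be the set of values of $x_0$ from which this $x_{r-1}$ can be reached using $y_s\in[a_s,b_s]$ for $1\le s<r$.

One backward step sends a nonempty integer interval $[l,u]$ to

$$\big[\lceil(l+a_s-1)/2\rceil,\ \lfloor(u+b_s-1)/2\rfloor\big].$$

Each endpoint map sends numbers at distance $\Delta$ to numbers at distance at most $\lceil\Delta/2\rceil$. After $h$ steps starting from $x_{r-1}\in[0,n-1]$, each endpoint has at most two possible values. So there are at most four nonempty sets $P(x,y)$.

If two such points have the same set, the walk to either one can be rerouted from column $0$ to the other. The new $q_s$ are nonnegative because $b_{s-1}\le a_s$, and the new walk is valid by Lemma 4(ii). The two costs therefore differ by at most $rh$. This again gives $\tilde O(1)$ values. ∎

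### 4.2 Rounds

Initialize the entry of the pin $(1,0)$ to zero, and process the columns in order. At column $c$, consider each $i$ and each finite value $\varphi$ for which

$$\mathcal A=\{(x,y):F(c,i,x,y)=\varphi\}$$

is nonempty. Renumber steps and diagonals so that $D=0$ and $c=c_i$.

A *route* is a path $c_i,\dots,c_k$ with $k>i$ and $M(j)\le b_j-a_j$ for $i\le j<k$. Its *interior* columns, those with $i<j<k$, are wide. Let $B=2^\beta$ be the least power of two that is at least $4\max_jN_{c_j}$. Since $2^{k-1}-1\le M(k-1)\le b_{k-1}-a_{k-1}$, we have $k\le\min(\beta,h+1)$.

An *extension* consists of a point $(x_i,y_i)\in\mathcal A$ and nonnegative integers $q_{i+1},\dots,q_k$ with $2^j\mid q_j$. Its cost is $\sum_{j>i}\operatorname{pop}(q_j)$.

* It is *permitted* if (Y) holds at all interior columns.
* It is *required* if it is permitted, no interior $y_j$ is $j$-tight, $y_k$ is $k$-tight, and (X) holds for $i\le j\le k$.

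Sections 5 and 6 prove the following.

**Proposition 6.** *For each $\gamma$ in Theorem 1, one can compute in time $\tilde O(B^\gamma)$ a set of triples $(x_k,y_k,\mathrm{cost})$ with two properties. It contains the triple of every required extension. Each triple in it gives the endpoint, and an upper bound on the cost, of some permitted extension.*

For each $\mathcal A$ and each route, we perform a *round*. First apply Proposition 6 and add $\varphi$ to the costs. Then, for $d=0,\dots,k$, do the following, keeping the least cost for each endpoint.

1. If $d\ge1$, go through the bits of diagonal $d$ in columns up to $k$, and optionally set each. Setting bit $m$ of $q_{d+m}$ adds $2^m$ to $y_k$, subtracts $2^{k-d}$ from $I_k$, and costs 1.
2. Keep only endpoints for which $y_k$ is $(k-d)$-tight and $e_k\le x_k\le f_k+X(k-d)$.
3. For each endpoint that also satisfies $a_k\le y_k\le b_k-M(k-d)$, offer its cost as a candidate for $F(c_k,k-d,x_k,y_k)$.

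During stage $d$, the coordinate $y_k$ takes $\tilde O(2^{k-d})$ values, and $I_k$ is a multiple of $2^{k-d}$ in an interval of length $\tilde O(B)$. So these stages take $\tilde O(B)$ time.

**Lemma 7.** *The rounds compute $F$ exactly.*

*Proof.* We use induction on the order of the columns.

*No candidate is too small.* Let $\pi$ be a walk attaining the starting entry, followed by a permitted extension. Let $\rho$ be the walk after stage $d$. As sets of bits,

$$\pi\subseteq\rho=\rho_d^-\subseteq\rho_d^+\subseteq\pi_0^+.$$

Hence $\rho$ satisfies (Y), with $D=d$, before step $k$. Both (X) and (Y) were checked at step $k$. Columns $1,\dots,k-1$ are wide, so Lemma 4(ii), applied backward to $\rho_d^-$ and $\rho_d^+$, gives (X) there. Steps $j\le0$ are unchanged. Thus $\rho$ is $d$-closed, and its cost is at most the candidate.

*The true value is offered.* Return to the original numbering. Let a $D$-closed walk $\pi$ of length $\ell\ge1$ attain an entry.

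For every $d\le D$, the walk $\pi_d^-$ satisfies (X) relative to $d$, because each $x_j$ is nonincreasing in every $q_s$. Clearing diagonal $d$ lowers $y_j$ by less than $2^{j-d+1}$. By downward induction, $\pi_d^-$ therefore ends at an $(\ell-d)$-tight value of $y$.

Let $D'\le D$ be the least nonnegative integer such that $\pi'=\pi_{D'}^-$ satisfies (Y) relative to $D'$ for all $j<\ell$. Then $D'<\ell$, since $\ell-1$ qualifies whenever $\ell$ does.

We claim that $y'_j$ is $(j-D')$-tight for some $j\in[D',\ell)$. If $D'=0$, take $j=0$. Otherwise $\pi_{D'-1}^-$ violates (Y) at some $j<\ell$, and necessarily $j\ge D'$. With $s=j-D'$, either $y'_j<a_j+2^{s+1}$ or $y'_j>b_j-M(s+1)$. Since $y'_j\in[a_j,b_j]$, it is $s$-tight.

Take the last such $j$. The prefix of $\pi'$ up to $j$ is $D'$-closed, so the corresponding entry of $F$ is at most its cost. The rest of $\pi'$ is a required extension. The stages of that round restore diagonals $D'+1,\dots,D$, and we showed above that none of the intermediate endpoints is discarded. So a candidate no larger than the cost of $\pi$ is offered. ∎

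## 5. An automaton for extensions

Fix a round and put $R_j=I_j/2^j$. We say that adding $\Delta$ to $q_s$ contributes *mass* $\Delta$ and *charge* $\Delta/2^s$. For an extension, $y_k$ is $y_i$ plus the total mass, and $R_k$ is $R_i$ minus the total charge.

Write $\lfloor p\rfloor_t=2^t\lfloor p/2^t\rfloor$. For column $s$, a multiple $p$ of $2^t$ is called

* *$t$-safe* if $a_s\le p\le b_s-W(2^t-1)$;
* a *$t$-label* if it is within $2W2^t$ of $a_s$ or $b_s$.

Each column has $O(W)$ labels for each $t$.

**Lemma 8.** *Let $2^t\mid p$, $2^{t+1}\mid p^*$ and $0\le p-p^*\le L2^t$.*

1. *If $p^*$ is $(t+1)$-safe, then $p$ is $t$-safe.*
2. *If $p$ is $t$-safe and $p^*$ is not $(t+1)$-safe, then $p$ is a $t$-label.*
3. *If $p$ is a $t$-label, then $p^*$ is a $(t+1)$-label.*

*Proof.* Parts 1 and 3 follow from $L\le W$. In part 2, either $p^*<a_s\le p$ or $b_s-2W2^t<p^*\le p\le b_s$. ∎

### 5.1 Blocks

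Let $i\le j<j'\le\min(t,k)$ and $t\le\beta$. A *$t$-block* is a nondecreasing sequence $p_j,\dots,p_{j'}$ whose two ends are $t$-labels and whose other terms are $t$-safe, each for its own column. It adds $p_s-p_{s-1}$ to $q_s$ for $j<s\le j'$, at cost $\sum_s\operatorname{pop}(p_s-p_{s-1})$.

Its charge is a multiple of $2^{t-j'}$. For fixed ends, the charge equals a constant plus $\sum_{j<s<j'}p_s/2^{s+1}$, so it lies in an interval of length $B/2^j$.

**Lemma 9.** *The sets of (charge, cost) pairs of blocks, for all choices of $t,j,j',p_j,p_{j'}$, can be computed in total time $\tilde O(B)$.*

*Proof.* We proceed downward in $t$. No value is $\beta$-safe, so a $\beta$-block has only two terms.

For $t<\beta$, fix $j$ and $p_j$. Form a graph whose vertices are the triples $(s,p,p^*)$, where $p$ is a $t$-label and $p^*$ is a $(t+1)$-label of column $s$. Start at $(j,p_j,\lfloor p_j\rfloor_{t+1})$.

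A step from $(s,p,p^*)$ to $(\bar s,\bar p,\bar p^*)$, with $s<\bar s\le\min(t,k)$, chooses a $(t+1)$-block from $p^*$ to $\bar p^*$. It then sets bit $t$ in exactly $\big((\bar p-\bar p^*)-(p-p^*)\big)/2^t$ of that block's increments. A vertex other than the start may be left only if its $p$ is $t$-safe.

Along any path, the partial sums with and without bit $t$ differ by between $0$ and $L2^t$. By Lemma 8(1), every path therefore yields a $t$-block.

Conversely, take a $t$-block and clear bit $t$ in its first term and in all its increments. Split the resulting sequence at the inner terms that are not $(t+1)$-safe. By parts 2 and 3 of Lemma 8, this gives a path in the graph.

The graph is acyclic and has size $\tilde O(1)$. Each step is evaluated by sumsets of size $\tilde O(B)$, and the at most $2^k\le B$ choices for bit $t$ can be enumerated. ∎

### 5.2 The automaton

The *states* are the triples $(j,t,\alpha)$ with $i\le j\le t\le k$, where $\alpha$ is a $t$-label of column $j$. We call $t$ the *level* and $t-j$ the *height*. There are $\tilde O(1)$ states and two kinds of edges.

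* A *horizontal edge* $(j,t,\alpha)\to(j',t,\alpha')$, with $j'>j$, chooses a $t$-block from $\alpha$ to $\alpha'$. If $j'<k$, then $\alpha'$ must be $t$-safe.
* A *vertical edge* $(j,t,\alpha)\to(j,t+1,\alpha')$ requires $0\le\alpha-\alpha'\le L2^t$. It chooses at most $L$ *tokens*. Each token costs 1 and adds $2^t$ to some $q_s$ with $j<s\le t$. Repetitions are allowed.

Thus a token has mass $2^t$, and its charge can be any of $1,2,\dots,2^{t-j-1}$, independently of the other tokens.

A *run* is a path together with its choices. A *complete run* takes a point of $\mathcal A$, starts at $(i,i,\lfloor y_i\rfloor_i)$, and ends at a state $(k,k,\alpha)$. The starting triple is a state because $y_i$ is $i$-tight. The *current value* of the run is

$$(Y,R)=(y_i+\text{mass so far},\ R_i-\text{charge so far}).$$

**Lemma 10.**

(i) *Every complete run produces a permitted extension whose cost is at most that of the run. At a state $(j,t,\alpha)$, it has $Y\in[\alpha,\alpha+2L2^t]$.*

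(ii) *There are explicit intervals $Z_j$ of length $\tilde O(B/2^j)$ with the following property. Every required extension is produced by a complete run of the same cost that has $R\in Z_j$ at each of its states $(j,t,\alpha)$.*

*Proof.* (i) By induction on the edges, $y_i$ plus the mass of the blocks chosen so far lies in $[\alpha,\alpha+L(2^t-1)]$. The tokens chosen so far have mass at most $L(2^t-1)$. This bounds $Y$.

Each interior column $s$ receives its block increment from one horizontal edge, at some level $t\ge s$, and its term $p_s$ in that block is $t$-safe. All later additions go to later columns. Hence

$$a_s\le p_s\le y_s\le p_s+2L(2^t-1)\le b_s-2(2^t-1)\le b_s-M(s).$$

Every addition to $q_s$ is a multiple of $2^s$. The cost claim follows from the subadditivity of $\operatorname{pop}$.

(ii) Put $p_s(t)=\lfloor y_i\rfloor_t+\sum_{i<r\le s}\lfloor q_r\rfloor_t$. Both $y_s-p_s(t)$ and $p_s(t)-p_s(t+1)$ lie in $[0,L2^t]$. An interior $y_s$ is not $s$-tight, so $p_s(s)$ is $s$-safe. By Lemma 8(1), $p_s(t)$ is then $t$-safe for all $t\le s$.

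We move through states $(j,t,p_j(t))$, maintaining that $p_s(t)$ is $t$-safe for every interior $s>j$.

* If $t=k$, move horizontally to column $k$. The value $p_k(k)$ is a label because $y_k$ is $k$-tight.
* Otherwise, if $p_s(t+1)$ is not $(t+1)$-safe for some interior $s>j$, move horizontally to $s$. Here $s\le t$ by the previous paragraph, and $p_s(t)$ is a label by Lemma 8(2).
* Otherwise move vertically, which Lemma 8(3) allows. Use one token for each $s>j$ such that bit $t$ of $q_s$ is set. Such an $s$ is at most $t$, since $2^s\mid q_s$.

The horizontal moves use the blocks formed by the values $p_s(t)$.

On reaching $(j,t)$, the run has added exactly the set bits $m$ of $q_s$ with $s\le j$ or $m<t$, each once. So the costs agree, and $R_j-2^{t-j}\le R\le R_j$. In a required extension, $x_j$ and $y_j$ are within $\tilde O(B)$ of $e_j$ and $a_j$. Since $R_j=(x_j-y_j+1)/2^{j+1}$, this gives $Z_j$. ∎

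For states $u=(j,t,\alpha)$ and $u'=(j',t',\alpha')$, let $\mathcal K(u,u')$ be the set of (mass, charge, cost) vectors of runs from $u$ to $u'$.

**Lemma 11.** *In $\mathcal K(u,u')$, the masses are multiples of $2^t$ in a known interval of length $\tilde O(2^{t'})$. The charges lie in a known interval of length $\tilde O(B/2^j)$, and the costs are $\tilde O(1)$. The set can be computed in time $\tilde O(2^{t'-t}B/2^j)$.*

*Proof.* The edge rules put the mass in $\alpha'-\alpha+[0,2L2^{t'}]$. Every block term at column $s$ is within $\tilde O(B)$ of $a_s$. There are at most $L^2$ tokens, each of charge at most $B/2^j$. So the charge is within $\tilde O(B/2^j)$ of $\sum_{j<s\le j'}(a_s-a_{s-1})/2^s$. The cost bound is clear.

Compute the sets $\mathcal K(u,\cdot)$ up to level $t'$ in topological order, with one sumset per edge. ∎

## 6. Evaluating the automaton

To prove Proposition 6, it suffices to compute a set of final values and costs of complete runs that includes those of the runs in Lemma 10(ii). Costs take $\tilde O(1)$ values. We repeat each operation for all combinations of the costs of its operands, and omit costs from the notation.

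Fix $0<\varepsilon<1$, and put $g=\lceil\varepsilon\beta\rceil$ and $E=2^g$. Call a state *low* if its height is at most $g$. For each low state $u=(j,t,\alpha)$, keep a table $A(u)$ of current values with $R\in Z_j$. It has $\tilde O(2^t\cdot B/2^j)\subseteq\tilde O(BE)$ possible entries.

Initialize the tables of the starting states from $\mathcal A$, and process the states in topological order. An edge between two low states takes one sumset, in time $\tilde O(B^{1+\varepsilon})$. It remains to handle runs that leave the low states.

### 6.1 With fast matrix multiplication

Fix $\sigma>0$ with $\varepsilon+\sigma<1$, and put $r=\lceil\sigma\beta\rceil$. A run can leave the low states only from a state $u=(j,t,\alpha)$ of height exactly $g$, so that $2^t=2^jE$.

Consider runs from $u$ to a state $u'$ of level $t'$ that stay at height at least $g$. All their block charges are multiples of $E$. Call a token *small* if its charge is less than $E$. A small token can be given any charge in $\{1,2,\dots,E/2\}$, on whichever vertical edge it occurs.

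For $m\le L^2$, let $\mathcal K_m(u,u')$ consist of the vectors of such runs with exactly $m$ small tokens, with the charges of those tokens omitted. Let $\Sigma_m$ be the set of sums of $m$ powers of two that are each less than $E$. The true vectors are exactly those obtained by adding an element of $\Sigma_m$ to the charge of a vector in $\mathcal K_m(u,u')$.

All charges in $\mathcal K_m$ are multiples of $E$. As in Lemma 11, $\mathcal K_m(u,u')$ can therefore be computed in time $\tilde O(2^{t'-t}B/E)$.

Fix $m$, and let $A'$ be $A(u)$ with $\Sigma_m$ subtracted from the $R$-coordinate. This sumset takes $\tilde O(BE)$ time, and the values of $R$ still lie in an interval of length $\tilde O(B/2^j)$. We apply the following two jumps for all $\tilde O(1)$ choices of $m$ and of the states involved.

**Short jumps.** Suppose the run first returns to a low state at a level $t'\le t+r$. It does so by a horizontal edge from some $u'$ to a state $u''$ in column $j''$, where $j''+g\ge t'$.

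Since additions commute, we apply this last edge to $A'$ first. This takes $\tilde O(BE)$ time and preserves the bounds on the lengths of the ranges. It remains to apply $\mathcal K_m(u,u')$.

Put $S=2^{t'-t}$ and $T=B/2^{t'}$, so that $ST=B/(2^jE)$. Form two families of sets:

* for each pair $(Y,R\bmod E)$, the corresponding values $\lfloor R/E\rfloor$;
* for each mass in $\mathcal K_m(u,u')$, the corresponding charges, negated and divided by $E$.

The families have $\tilde O(2^jE^2)$ and $\tilde O(S)$ members, and each family lies in one interval of length $\tilde O(ST)$.

We need only results whose $R$-coordinate is in $Z_{j''}$. Because $j''+g\ge t'$, this confines the sums to one interval of length $\tilde O(T)$. Lemma 2 finds all contributions to $A(u'')$ in time

$$\tilde O\Big(\frac{B}{ES}\,\mathrm{MM}(E^2,S,S)\Big),\qquad 1\le S\le2^r.\tag{4}$$

**Long jumps.** Otherwise the run reaches a state $u'$ of level $t'=t+r$ before returning. In this case we jump directly to a final state $u''$. Compute $\mathcal K(u',u'')$, which takes time $\tilde O(B^{2-\varepsilon-\sigma})$ by Lemma 11.

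We seek all pairs $(Y+\nu_1+\nu_2,R'')$ with

$$(Y,R)\in A',\quad(\nu_1,\kappa_1)\in\mathcal K_m(u,u'),\quad(\nu_2,\kappa_2)\in\mathcal K(u',u''),\quad R''\in Z_k,$$

such that

$$R+(-\kappa_2-R'')=\kappa_1.\tag{5}$$

Group the values $R$ by $Y$, which gives $\tilde O(2^jE)$ sets. Group the values $-\kappa_2-R''$ by $(\nu_2,R'')$, which gives

$$\tilde O(2^{k-t'}\cdot B/2^k)=\tilde O(B^{1-\varepsilon-\sigma}/2^j)$$

sets. Each family lies in one interval of length $\tilde O(B/2^j)$.

The right side of (5) is a multiple of $E$. Apply Lemma 2 with $S=E$ and $T=B/(2^jE)$. For every triple $(Y,\nu_2,R'')$, it finds the multiples of $E$ that the left side can equal. The time is

$$\tilde O\big(B^{1-\varepsilon}\,\mathrm{MM}(B^\varepsilon,B^\varepsilon,B^{1-\varepsilon-\sigma})\big).\tag{6}$$

The result is a $0/1$ matrix with $\tilde O(B^{1-\sigma})$ rows, one per triple, and $\tilde O(B^{1-\varepsilon})$ columns, one per value of $\kappa_1$. Multiply it by the indicator matrix of $\mathcal K_m(u,u')$, indexed by $\kappa_1$ and $\nu_1$. The nonzero entries give the desired pairs, in time

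$$\tilde O\big(\mathrm{MM}(B^{1-\sigma},B^{1-\varepsilon},B^\sigma)\big).\tag{7}$$

**Correctness and time.** Every run of Lemma 10(ii) splits into edges between low states, short jumps, and at most one final long jump. Every value we compute belongs to an actual run. So the output is as required.

By (4), (6) and (7), we achieve every $\gamma$ greater than the maximum of

$$\gamma_1=\max_{0\le s\le\sigma}\big(1-\varepsilon-s+\omega(2\varepsilon,s,s)\big),$$
$$\gamma_2=1-\varepsilon+\omega(\varepsilon,\varepsilon,1-\varepsilon-\sigma),\qquad\gamma_3=\omega(1-\sigma,1-\varepsilon,\sigma).$$

In (4), rounding $\log_BS$ up to a fixed fine grid ensures that finitely many multiplication algorithms suffice. The other exponents that occurred are dominated: $1+\varepsilon\le\gamma_1$, while $1-\varepsilon+\sigma$ and $2-\varepsilon-\sigma$ are at most $\gamma_3$.

For (b), take $\varepsilon=1/4$ and $\sigma=1/2$, and cut all products into square ones. Then $\gamma_1,\gamma_3\le(2\omega+1)/4$ and $\gamma_2=(3+\omega)/4\le(2\omega+1)/4$.

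For (a), take $\varepsilon=0.238$ and $\sigma=0.46$. Inequality (1) gives $\omega(a,s,s)\le a+s+s^2/(4a)$, and hence

$$\gamma_1\le1.238+\frac{0.46^2}{1.904}<1.34914,\qquad\gamma_2\le1.302+\frac{0.238^2}{1.208}<1.3489,$$
$$\gamma_3\le\frac{1.0104^2}{4\cdot0.54\cdot0.762\cdot0.46}<1.3485.$$

### 6.2 Without fast matrix multiplication

Take $\varepsilon=1/2$. Runs that stay low are handled in time $\tilde O(B^{3/2})$. Every other run visits a state $u^*=(j^*,t^*,\alpha^*)$ with $t^*-j^*=g$.

Fix $u^*$ and a final state $u''$. By Lemma 11, $\mathcal K(u^*,u'')$ can be computed in time $\tilde O(B^{3/2})$. Enumerate the mass $\nu$ of this last part of the run and the final value $R''\in Z_k$. There are $\tilde O(B/2^{t^*})$ choices.

For each choice, replace the initial values by all pairs $(y_i,R_i-\kappa-R'')$ with $(\nu,\kappa)\in\mathcal K(u^*,u'')$. This is a sumset of size $\tilde O(B)$. We now need the values $Y$ with which a run reaches $u^*$ with second coordinate exactly zero. Each yields the output $(Y+\nu,R'')$.

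We find them by a forward pass over the states with $j\le j^*$ and $t\le t^*$, in which some token charges are subtracted in advance. Put $U_t=2^{\max(0,t-j^*)}$. Keep a counter in $[0,L^2]$ that must be zero at the start and at $u^*$. Horizontal edges are unchanged. A vertical edge leaving level $t$ acts as follows.

1. Each of its tokens either has an allowed charge divisible by $U_t$, which is subtracted now, or subtracts nothing and decrements the counter.
2. Then, if $t\ge j^*$, we may subtract $U_t$ any number of times, incrementing the counter each time.

This produces only actual runs. Indeed, a charge $2^{t-j^*}$ subtracted in step 2 is allowed for any token at a later level $t'>t$, since $t-j^*<t'-j$ for all $j\le j^*$.

It also produces all runs. A token of level $t'$ and charge $2^d<U_{t'}$ is paid for in step 2 at level $d+j^*$, which lies in $[i,t')$.

At a state $(j,t,\alpha)$, everything still to be subtracted is a multiple of $U_t$. For blocks, this holds because they have level at least $t$ and end by column $j^*$. The total still to be subtracted lies in a known interval of length $\tilde O(B/2^j)$. This follows from Lemma 11, since outstanding advance payments total at most $L^2U_t\le L^2B/2^j$.

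We can therefore restrict the table at this state to

$$\tilde O\Big(2^t\cdot\frac{B}{2^jU_t}\Big)\subseteq\tilde O(B2^{j^*})$$

entries, and each edge takes $\tilde O(1)$ sumsets of that size. Over all choices of $(\nu,R'')$, the time is

$$\tilde O\big((B/2^{t^*})\cdot B2^{j^*}\big)=\tilde O(B^2/2^g)=\tilde O(B^{3/2}).$$

This completes the proof of Proposition 6. ∎

## 7. Proof of Theorem 1

By Lemmas 4 and 7, the algorithm finds the minimum of $\sum_j\operatorname{pop}(q_j)$ over all optimal profiles.

**Running time.** A route has $O(h)$ steps and follows the unique arc to a wide column at every step except possibly the last. With Lemma 5, this shows that $\tilde O(1)$ rounds start at each column.

A wide column of weight $v$ occurs only on routes that start at a weight $2^sv$ with $s=O(h)$. So it occurs in $\tilde O(1)$ rounds. Pins have size 1. By Proposition 6, the total time is $\tilde O\big(\sum_cN_c^\gamma\big)$.

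Next, $N_c\le2\mu$, by induction from the lightest weight. If at most one internal node has weight $v$, there are at most $\mu+1$ nodes of that weight. Otherwise, by (3), all internal nodes of weight $v$ have two children of weight $v/2$. There are then at most $\mu$ of them, besides at most $\mu$ leaves. Since $\sum_cN_c=O(n)$, the time is $\tilde O(n\mu^{\gamma-1})$.

**Recovering the tree.** Store with each entry of $F$ the round that produced it. Starting from the final entry, repeat that round and retain its intermediate sets. Apart from the initial sets and explicit enumerations, each of these is built from earlier ones by unions, filters, restricted sumsets or Boolean matrix products. A single element can be traced back through such an operation by scanning one operand and looking up the other.

This recovers the bits chosen in the round and the preceding entry of $F$, within the time of the round. No round is repeated twice. We obtain an optimal profile minimizing $\sum_j\operatorname{pop}(q_j)$, and the construction of [5] turns it into the skeleton tree and the code. ∎

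We have not optimized the polylogarithmic factors. Whether the problem can be solved in $\tilde O(n)$ time remains open.

## References

1. J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu, R. Zhou. More asymmetry yields faster matrix multiplication. *SODA*, 2025.
2. A. Amanov, M. van den Berg, J. Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.
3. R. G. Gallager. Variations on a theme by Huffman. *IEEE Trans. Inform. Theory* 24, 1978.
4. S. T. Klein. Skeleton trees for the efficient decoding of Huffman encoded texts. *Information Retrieval* 3, 2000.
5. S. T. Klein, T. C. Serebro, D. Shapira. Optimal skeleton Huffman trees. *SPIRE*, 2017.
6. D. Kosolobov, O. Merkurev. Optimal skeleton Huffman trees revisited. arXiv:2001.05239, 2020.
7. L. L. Larmore, T. M. Przytycka. Constructing Huffman trees in parallel. *SIAM J. Comput.* 24, 1995.
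8. OpenAI. Preprint OAI:Matrix-Multiplication-Nine-Fourths-October-2-2026, 2026.
9. A. Schönhage, V. Strassen. Schnelle Multiplikation großer Zahlen. *Computing* 7, 1971.
10. P. Uznański. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494, 2026.
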